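\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{{\mathcal U}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{Free products of Bovdi units from a single eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite nilpotent group and $p$ a prime. Janssens, Jespers and Temmerman attached to a non-normal subgroup $\langle h\rangle$ of order $p$ explicit pairs of units of $\Z G$ that generate $C_p\star C_p$, and they showed that this free product does not occur in $\U(\Z G)$ when there is no such subgroup. We give a short, self-contained proof of their theorem. A common eigenvector of $h$ and one conjugate $h^g$ yields a plane on which every reduced word in the two units is seen to act non-trivially. Only the subgroup $\langle h,h^g\rangle$ has to be nilpotent for this. The same plane also settles the case of elements of prime power order in groups of class two, where some exponents have to be excluded.
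\end{abstract}

\maketitle

\section{Introduction}

The unit group $\U(\Z G)$ of the integral group ring of a finite group $G$ is usually large, but few of its elements can be written down by a formula valid for every $G$. It is therefore of interest to know which groups are generated by the units that are available. Hartley and Pickel \cite{HP} proved that $\U(\Z G)$ has a non-abelian free subgroup unless $G$ is abelian or a Hamiltonian $2$-group. Marciniak and Sehgal \cite{MS97} found explicit free generators, namely a non-trivial bicyclic unit and its image under the classical involution. Torsion was brought in by Gon\c{c}alves and Passman \cite{GP}, who showed that $C_p\star C_\infty$ embeds in $\U(\Z G)$ exactly when $G$ has a non-central element of order $p$.

Explicit copies of $C_p\star C_p$ were obtained by Janssens, Jespers and Temmerman \cite[Theorem 4.2]{JJT} for nilpotent $G$, by means of units introduced by Bovdi \cite{Bov}. Their proof starts with groups of class two. It constructs a simple component of $\Q G$ with a full set of matrix units, computes the two units in that component, and plays ping-pong in a $2\times2$ corner. The general case follows by induction on the class, and the converse is taken from \cite{GP}. Marciniak and Sehgal \cite{MS23} later generalised the result on $\langle u,u^*\rangle$, for $u$ a Bovdi unit, by a geometric method. More recently Janssens, Temmerman and Thilmany \cite[Conjecture 6.7]{JTT} proposed an extension to arbitrary finite groups in terms of amalgamated products. That conjecture is not settled here.

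In this note we prove the theorem of \cite{JJT} in full (Theorem~\ref{main}), without simple components, matrix units or induction on the class, and without a separate argument for $p=2$. The point is to work with the subgroup $L=\langle h,h^g\rangle$ in place of $\langle g,h\rangle$. A maximal subgroup of $L$ containing $h$ is normal, so $L$ has a linear character that is trivial on $h$ and not on $h^g$. If $x\in\C G$ is an eigenvector for this character, then $x$ and $gx$ span a plane invariant under both units, although in general not under $G$. The proof uses only Lemmas~\ref{roots}, \ref{pingpong} and~\ref{plane}, together with two textbook facts on finite nilpotent groups: maximal subgroups are normal, and normal subgroups of prime order are central. The same lemmas give the class two result \cite[Theorem 4.1]{JJT}, apart from certain exponents for which we show that it fails as stated in the arXiv version. The results of \cite{JJT} on free monoids are independent of all this and are not discussed.

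The triangular $2\times 2$ matrices at which we arrive already occur in \cite{JJT}, and the ping-pong argument is of the kind that goes back to Sanov \cite{San}. For the converse we write out classical arguments. What we contribute is the direct route to the matrices and the choice of a root of unity that makes the estimate immediate. Only the abstract of \cite{MS23} was available to us. We therefore cannot compare the two methods in detail, and we claim no priority for weakening the nilpotency hypothesis.

In what follows $G$ is a finite group, $o(h)$ is the order of $h\in G$, $h^g=g^{-1}hg$, and $\tilde h\in\Z G$ is the sum of the elements of $\langle h\rangle$. The classical involution, which extends $g\mapsto g^{-1}$ linearly, is written $\alpha\mapsto\alpha^*$. We write $C_n$ for a cyclic group of order $n\le\infty$ and $\star$ for the free product. For $j\geq1$ we put $s_j(X)=1+X+\dots+X^{j-1}$.

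\section{Preliminaries}

We need an estimate on roots of unity and a criterion for two groups of triangular matrices to generate their free product. For $n>1$, let $\zeta_n$ denote a primitive $n$-th root of unity in $\C$ chosen so that $|1-\zeta_n|$ is \emph{as large as possible}.

\begin{lemma}\label{roots}
Let $n>1$.
\begin{enumerate}
\item Every $n$-th root of unity $\zeta\neq1$ satisfies $n|1-\zeta|\geq4$.
\item If $k$ is prime to $n$ and $0<j<n$, then $|n(1-\zeta_n)s_j(\zeta_n^k)|\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $|1-\zeta|\geq2\sin(\pi/n)\geq4/n$. In (2) the root $\zeta_n^k$ is primitive, so $|1-\zeta_n^k|\leq|1-\zeta_n|$ and $\zeta_n^{kj}\neq1$. By (1),
\[
|n(1-\zeta_n)s_j(\zeta_n^k)|=\frac{|1-\zeta_n|}{|1-\zeta_n^k|}\cdot n|1-\zeta_n^{kj}|\geq4.\qedhere
\]
\end{proof}

\begin{lemma}[Ping-pong]\label{pingpong}
Let a group $\langle u,v\rangle$ act linearly on $\C^2$. Suppose that each non-identity element of $\langle u\rangle$, respectively $\langle v\rangle$, acts by a matrix of the form
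\[
\begin{bmatrix}1&0\\c&\omega\end{bmatrix},\quad\text{respectively}\quad\begin{bmatrix}1&c\\0&\omega\end{bmatrix},\qquad\text{with } |c|\geq4 \text{ and } |\omega|=1.
\]
Then $\langle u,v\rangle=\langle u\rangle\star\langle v\rangle$.
\end{lemma}

\begin{proof}
Give $\C^2$ the maximum norm. A matrix of the first form sends $(\alpha,\beta)$ to $(\alpha,c\alpha+\omega\beta)$. If $|\alpha|\geq|\beta|$, then $|c\alpha+\omega\beta|\geq3|\alpha|$, so the norm is at least tripled and the second coordinate becomes the larger one. Likewise, if $|\beta|\geq|\alpha|$, a matrix of the second form at least triples the norm and makes the first coordinate the larger one. Hence a product of $m\geq1$ non-identity elements, taken alternately from $\langle u\rangle$ and $\langle v\rangle$, sends $(1,1)$ to a vector of norm at least $3^m$. Such a product is not the identity.
\end{proof}

\section{Bovdi units and an invariant plane}

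Let $g,h\in G$ with $n=o(h)>1$. The \emph{Bovdi units}, called shifted bicyclic units in \cite{MS23,JTT}, are
\[
b_k(g,\tilde h)=h^k+(1-h)g\tilde h\qquad\text{and}\qquad b_k(\tilde h,g)=h^k+\tilde hg(1-h),
\]
where $k$ is a positive integer. For positive integers $k,l$ and $\epsilon=\pm1$ we put, for the rest of the paper,
\begin{equation}\label{uv}
u=h^k+(1-h)g\tilde h,\qquad v=h^{\epsilon l}+\tilde hg^{-1}(1-h^\epsilon).
\end{equation}
Thus $u=b_k(g,\tilde h)$, while $v=b_l(\tilde h,g^{-1})$ if $\epsilon=1$ and $v=b_l(g,\tilde h)^*$ if $\epsilon=-1$. This lets us treat the two pairs considered in \cite{JJT} together.

Since $h\tilde h=\tilde hh=\tilde h$, the second summands in \eqref{uv} have square zero and absorb $h$ on the right and on the left, respectively. It follows that $u=(1+(1-h)g\tilde h)h^k$ and $v=h^{\epsilon l}(1+\tilde hg^{-1}(1-h^\epsilon))$ are units and that, as in \cite{Bov}, for $j\geq1$,
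\begin{equation}\label{powers}
u^j=h^{kj}+s_j(h^k)(1-h)g\tilde h,\qquad v^j=h^{\epsilon lj}+\tilde hg^{-1}(1-h^\epsilon)s_j(h^{\epsilon l}).
\end{equation}
If $k$ is prime to $n$, then $s_n(h^k)=\tilde h$ and so $u^n=1$. In the same way $v^n=1$ if $l$ is prime to $n$.

\begin{lemma}\label{plane}
Let $L=\langle h,h^g\rangle$, and let $\chi\colon L\to\C^\times$ be a homomorphism with $\chi(h)=1$ and $\chi(h^g)=\zeta\neq1$. Then $\langle u,v\rangle$ acts linearly on $\C^2$ in such a way that, for $j\geq1$,
\[
u^j\mapsto\begin{bmatrix}1&0\\ n(1-\zeta)s_j(\zeta^k)&\zeta^{kj}\end{bmatrix},\qquad
v^j\mapsto\begin{bmatrix}1&n(1-\zeta^\epsilon)s_j(\zeta^{\epsilon l})\\0&\zeta^{\epsilon lj}\end{bmatrix}.
\]
\end{lemma}

\begin{proof}
The non-zero element $x=\sum_{t\in L}\chi(t)^{-1}t$ of $\C G$ satisfies $tx=\chi(t)x$ for all $t\in L$. Put $y=gx$. Then
\[
hx=x\qquad\text{and}\qquad hy=gh^gx=\zeta y.
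\]
As $\zeta^n=1\neq\zeta$, the vectors $x$ and $y$ are linearly independent, $\tilde hx=nx$ and $\tilde hy=0$. Now \eqref{powers} gives
\begin{align*}
u^jx&=x+n(1-\zeta)s_j(\zeta^k)\,y,&u^jy&=\zeta^{kj}y,\\
v^jx&=x,&v^jy&=n(1-\zeta^\epsilon)s_j(\zeta^{\epsilon l})\,x+\zeta^{\epsilon lj}y.
\end{align*}
So $\langle u,v\rangle$ acts on $\C x\oplus\C y$ by left multiplication, with the stated matrices.
\end{proof}

Changing the sign of $\epsilon$ replaces the entries of the second matrix by their complex conjugates. Hence Lemma~\ref{roots} applies to $v$ for either sign.

\section{Free products of cyclic groups}

We begin with the class two situation, which is not needed for the main theorem. Suppose that $G$ has class two, that $o(h)$ is a power of $p$, and that $g$ normalises no non-trivial subgroup of $\langle h\rangle$, as in \cite[Theorem 4.1]{JJT}. Then $h$ commutes with $h^g$. Moreover $\langle h\rangle\cap\langle h^g\rangle=1$, since otherwise these two cyclic groups would have the same subgroup of order $p$, and $g$ would normalise it. So the following theorem applies.

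\begin{theorem}\label{classtwo}
Let $n=o(h)>1$ be a power of a prime $p$, suppose that $\langle h,h^g\rangle=\langle h\rangle\times\langle h^g\rangle$, and let $1\leq k,l\leq n$. Then $u$ has order $n$ if $p\nmid k$ and infinite order if $p\mid k$, and likewise for $v$ and $l$. Moreover $\langle u,v\rangle=\langle u\rangle\star\langle v\rangle$, unless
\begin{equation}\label{exception}
\text{one of $k,l$ is prime to $p$ and the other is a multiple of $p$ smaller than $n$.}
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{plane} is available for every $n$-th root of unity $\zeta\neq1$. By Lemma~\ref{roots}, the group $\langle u\rangle$ satisfies the hypothesis of Lemma~\ref{pingpong} in each of the following two situations.
\begin{enumerate}
\item[(i)] $p\nmid k$ and $\zeta=\zeta_n$. Here $u$ has order $n$.
\item[(ii)] $\zeta^k=1$. Here $u^j$ has off-diagonal entry $jn(1-\zeta)$ for all $j\in\Z$, so $u$ has infinite order.
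\end{enumerate}
The same holds for $v$ and $l$. If $\zeta$ has order $p$, every multiple of $p$ falls under (ii). This gives the orders, and it gives the free product when $p$ divides both $k$ and $l$. In the remaining cases outside \eqref{exception}, each of $k,l$ is prime to $p$ or equal to $n$, and we take $\zeta=\zeta_n$.
\end{proof}

Taking $k=l=1$ and passing to powers of $u$ and $v$, one gets explicit generators of $C_d\star C_e$ for all divisors $d,e>1$ of $n$. We now come to the main theorem. For nilpotent $G$ it is \cite[Theorem 4.2]{JJT}.

\begin{theorem}\label{main}
Let $G$ be a finite group, let $h\in G$ have prime order $p$, and let $g\notin N_G(\langle h\rangle)$. Suppose that $\langle h,h^g\rangle$ is nilpotent, as is the case when $G$ is nilpotent. Then, for all $1\leq k,l\leq p-1$,
\[
\langle b_k(g,\tilde h),\,b_l(g,\tilde h)^*\rangle\cong C_p\star C_p\cong\langle b_k(g,\tilde h),\,b_l(\tilde h,g^{-1})\rangle,
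\]
the displayed units being generators of the two free factors.

Conversely, if $G$ is nilpotent and $C_p\star C_p$ embeds in $\U(\Z G)$, then there are $g,h\in G$ with $o(h)=p$ and $g\notin N_G(\langle h\rangle)$.
\end{theorem}

\begin{proof}
Since $h^g\notin\langle h\rangle$, the element $h$ lies in a maximal subgroup $M$ of $L=\langle h,h^g\rangle$. As $L$ is nilpotent, $M$ is normal. The non-trivial group $L/M$ is generated by the image of $h^g$, so it has order $p$. Hence there is a homomorphism $\chi\colon L\to\C^\times$ with $\chi(h)=1$ and $\chi(h^g)=\zeta_p$. We know that $u^p=v^p=1$. By Lemmas~\ref{plane} and~\ref{roots}(2), the powers $u^j$ and $v^j$ with $0<j<p$ act on $\C^2$ by matrices of the forms required in Lemma~\ref{pingpong}. Therefore $\langle u,v\rangle=\langle u\rangle\star\langle v\rangle\cong C_p\star C_p$, for both signs $\epsilon$.

For the converse, suppose that all subgroups of order $p$ of the nilpotent group $G$ are normal, and hence central. It suffices to show that every $w=\sum_t a_tt\in\Z G$ with $w^p=1$ is central, because $C_p\star C_p$ contains non-commuting elements of order $p$. This is known from \cite[Lemma 1.3]{GP}. We prove it by the classical counting argument modulo $p$, followed by the trace argument of Berman and Higman (see \cite{Seh}).

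The coefficient of $1$ in $w^p$ is the sum of the products $a_{t_1}\cdots a_{t_p}$ over all tuples with $t_1\cdots t_p=1$. Cyclic shifts permute these tuples without changing the products, and each non-constant tuple has an orbit of length $p$. So
\[
1\equiv\sum_{z^p=1}a_z^{\,p}\pmod p,
\]
and thus $a_z\neq0$ for some $z\in G$ with $z^p=1$. As $z$ is central, $(z^{-1}w)^p=1$. Left multiplication by $z^{-1}w$ on $\C G$ is then diagonalisable, and its $|G|$ eigenvalues are roots of unity. Their sum is the trace $a_z|G|$, which has modulus at least $|G|$. So the eigenvalues are all equal and $z^{-1}w$ is a scalar. Hence $w$ is central.
\end{proof}

The explicit free groups and free products $C_p\star C_\infty$ of \cite{JJT} are now available whenever $h$ lies in a nilpotent normal subgroup.

\begin{corollary}
Let $h$ be an element of odd prime order $p$ in the Fitting subgroup of a finite group $G$, let $g\notin N_G(\langle h\rangle)$, and let $1\leq k,l\leq p-1$. Then $\langle uv,vu\rangle$ is free of rank two and $\langle u,vuv\rangle\cong C_p\star C_\infty$.
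\end{corollary}

\begin{proof}
The Fitting subgroup contains $\langle h,h^g\rangle$, so Theorem~\ref{main} applies. When a reduced word in $uv$ and $vu$ is written out in $u$ and $v$, adjacent letters can merge only into $u^{\pm2}$ or $v^{\pm2}$. These are non-trivial because $p$ is odd, so the word is non-trivial. For the same reason every non-zero power of $vuv$ has a normal form that begins and ends with $v^{\pm1}$, which gives the second claim.
\end{proof}

Finally we return to the exponents \eqref{exception}, which exist only when $p^2\mid n$. They are allowed in the arXiv version of \cite[Theorem 4.1]{JJT}, but they do have to be excluded.

\begin{proposition}
Under the hypotheses of Theorem~\ref{classtwo}, if \eqref{exception} holds, then $\langle u,v\rangle$ is not isomorphic to a free product of two cyclic groups.
\end{proposition}

\begin{proof}
Applying the involution and replacing $h$ by $h^{-\epsilon}$ interchanges the roles of $(u,k)$ and $(v,l)$. So we may assume that $p\mid k$, $k<n$ and $p\nmid l$. Put $\sigma=s_n(h^k)$ and $\beta=(1-h^\epsilon)s_k(h^{\epsilon l})$. By \eqref{powers},
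\[
u^n=1+N\quad\text{with } N=\sigma(1-h)g\tilde h,\qquad\text{and}\qquad v^k=h^{\epsilon lk}+\tilde hg^{-1}\beta.
\]
Since $h^{\epsilon l}$ generates $\langle h\rangle$, the element $1-h^\epsilon$ is a multiple of $1-h^{\epsilon l}$ in $\Z\langle h\rangle$. Thus $\beta$ is a multiple of $1-h^{\epsilon lk}$. As $h^k\sigma=\sigma$, we get $\beta\sigma=0$ and $v^kN=N$. Moreover $g\tilde hg^{-1}$ commutes with $h$, so
\[
Nv^k=N+n\sigma(1-h)(g\tilde hg^{-1})\beta=N.
\]
Hence $u^n$, which has infinite order, commutes with $v^k$, which is non-trivial and has finite order. In a free product, a non-trivial element of finite order lies in a conjugate of a factor, and its centraliser lies in the same conjugate \cite[Section 4.1]{MKS}. If both factors are cyclic, that centraliser is therefore finite.
\end{proof}

For a concrete instance, let $G$ be the group of upper unitriangular $3\times3$ matrices over $\Z/p^2\Z$, let $g$ and $h$ be its two standard generators, and take $k=p$ and $l=1$.

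\end{document}
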